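\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal energy growth for stable solutions]{Optimal energy growth for stable solutions\\ of boundary reaction-diffusion equations\\ in convex cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stable solutions of quasilinear boundary reaction-diffusion equations in a half-cylinder over a smooth bounded convex domain. Dipierro, Soave and Valdinoci proved that they depend only on the axial variable if the domain is positively curved and the energy $E(R)$ up to height $R$ is $O(R^2)$. We show that convex domains fall into two classes, according to whether they have a degenerate hyperplane section, which we call a flat waist. If there is none, the classification holds up to exponential growth of the energy. If there is one, it holds when $\int^\infty dR/E'(R)=\infty$, and this condition is optimal. The same alternative decides whether the instability in the Casten--Holland--Matano theorem is uniform over all nonlinearities.
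\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convexity and stable solutions}

By a theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}, stable solutions of semilinear Neumann problems in a bounded convex domain $\Omega$ are constant. Dipierro, Soave and Valdinoci \cite{DSV} obtained a counterpart in the cylinder $\Omega\times(0,+\infty)$, with a quasilinear diffusion and with reactions in the interior and on the bottom. The conclusion is then that stable solutions depend only on the height. This is false without a restriction at infinity. In \cite{DSV} it is proved under quadratic growth of the energy when $\pa\Omega$ is positively curved, and under a global integrability condition for general convex $\Omega$. The authors ask for the most general setting in which such a classification holds.

Quadratic growth, or more generally parabolicity, is the usual hypothesis in results of this kind. See \cite{BCN} for the whole space, \cite{FMV} for manifolds and \cite{N1,N2} for autonomous semilinear equations in unbounded convex domains. The exponent $2$ is optimal in the underlying linear Liouville theorem, see e.g.\ \cite{Vi}. Quasilinear problems in bounded domains are treated in \cite{DPV,CCR}. When the reaction acts on the whole boundary of a bounded planar domain, convexity does not exclude nonconstant stable solutions \cite{CCK}.

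In this paper we determine, for every smooth bounded convex $\Omega$, the type of growth condition that the classification of \cite{DSV} requires. For some domains it is exactly parabolicity. For all the others, including the positively curved ones, the threshold is exponential.

\subsection{Assumptions and notation}

We work in the framework of \cite{DSV}. Throughout, $\Omega\subset\R^n$, $n\ge1$, is a bounded \emph{convex} domain of class $C^{4,\alpha}$, with outer normal $\nu$ and second fundamental form $\II\ge0$. We write $X=(x,y)$ and $u_j=\pa_{x_j}u$, and we consider
\begin{equation}\label{P}
\begin{cases}
\dv(a(y,|\nabla u|)\nabla u)=g(y,u)&\text{in }\C:=\Omega\times(0,+\infty),\\
\pa_\nu u=0&\text{on }\pa_L\C:=\pa\Omega\times(0,+\infty),\\
-a(y,|\nabla u|)\,\pa_yu=f(u)&\text{on }\pa_B\C:=\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $f\in C^1(\R)$, while $g$ is continuous and locally Lipschitz in $u$, locally uniformly in $y\ge0$. The function $a=a(y,t)$ is continuous on $(0,+\infty)\times[0,+\infty)$ and $C^1$ for $t>0$. For some $\Lambda\ge1$ it satisfies
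\begin{equation}\label{ell}
a>0,\qquad 0<a+ta_t\le\Lambda a,\qquad \lim_{t\to0}ta_t=0,
\end{equation}
the limit being understood locally uniformly in $y>0$. Along a solution we abbreviate
\[
a=a(y,|\nabla u|),\qquad \B=a\,\mathrm{Id}+\frac{a_t(y,|\nabla u|)}{|\nabla u|}\,\nabla u\otimes\nabla u,
\]
with $\B=a\,\mathrm{Id}$ where $\nabla u=0$. By \eqref{ell}, $\B$ is continuous and $0<\B\le\Lambda a\,\mathrm{Id}$.

As in \cite{DSV}, a \emph{solution} is a function $u\in C(\overline\C)\cap C^2(\overline\Omega\times(0,+\infty))$ with the following properties. The derivatives $\nabla_xu$ and $D^2_xu$ have $L^2$ traces on $\pa_B\C$, we have $\pa_\nu u=0$ on $\pa\Omega\times[0,+\infty)$, the function
\[
a\big(|\nabla u|^2+|D_x^2u|^2+|\nabla_xu_y|^2+|D^3_xu|^2+|D_x^2u_y|^2\big)
\]
is integrable on $\Omega\times(0,R)$ for all $R$, and
\begin{equation}\label{weak}
\int_\C a\,\nabla u\cdot\nabla\varphi+\int_\C g(y,u)\varphi=\int_{\pa_B\C}f(u)\varphi\qquad\text{for all }\varphi\in\mathcal A.
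\end{equation}
Here $\mathcal A$ consists of the $\varphi\in W^{1,1}_{\rm loc}(\C)$ with bounded support, $a|\nabla\varphi|^2\in L^1(\C)$ and trace in $L^2(\pa_B\C)$. The solution is \emph{stable} if
\[
I(\varphi):=\int_\C\langle\B\nabla\varphi,\nabla\varphi\rangle+\int_\C g_u(y,u)\varphi^2-\int_{\pa_B\C}f'(u)\varphi^2\ge0\qquad\text{for all }\varphi\in\mathcal A.
\]
Growth is measured by the horizontal energy and its derivative,
\[
E(R):=\int_{\Omega\times(0,R)}a\,|\nabla_xu|^2,\qquad E'(y)=\int_{\Omega\times\{y\}}a\,|\nabla_xu|^2\,dx.
\]
Finally, $0=\lambda_0<\lambda_1\le\dots$ are the Neumann eigenvalues of $\Omega$, with orthonormal eigenfunctions $\varphi_j$.

\subsection{Classification in arbitrary convex domains}

The first result needs no assumption on the curvatures.

\begin{theorem}\label{T1}
Let $u$ be a stable solution of \eqref{P} such that
\begin{equation}\label{par}
\int_r^{+\infty}\frac{dy}{E'(y)}=+\infty\qquad\text{for every }r>0,
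\end{equation}
where $1/0=+\infty$. Then $u$ is a function of $y$ alone.
\end{theorem}

By the Cauchy--Schwarz inequality, $\int_R^{2R}dy/E'\ge R^2/E(2R)$. Hence \eqref{par} holds if $\liminf_{R\to\infty}E(R)/R^2<\infty$, and also if $E(R)=O(R^2\log R)$. So Theorem \ref{T1} contains \cite[Theorem 1.2]{DSV}, which assumes $n\ge2$, $\II>0$ and $E(R)=O(R^2)$. It also contains \cite[Theorem 1.3]{DSV}, whose hypotheses imply that $E$ is bounded. Its proof is a parabolicity argument in the tradition of \cite{BCN,FMV}. Our main results are the next two, which say exactly when it can be improved.

\subsection{Classification under exponential growth}

\begin{definition}\label{D}
Let $H$ be a hyperplane that meets $\Omega$, with unit normal $\omega$. The section $\Omega\cap H$ is a \emph{flat waist} of $\Omega$ if
\[
\omega\cdot\nu(x)=0\quad\text{and}\quad\II_x(\omega,\omega)=0\qquad\text{for every }x\in\pa\Omega\cap H.
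\]
\end{definition}

Every point of an interval is a flat waist. In the plane, a flat waist is a chord that meets $\pa\Omega$ orthogonally at two points of zero curvature. Thus $\{x_1^4+x_2^2<1\}$ has one, while a triangle whose corners are rounded by positively curved arcs has none. If $n\ge2$ and $\II>0$, there is no flat waist.

\begin{theorem}\label{T2}
Suppose that $\Omega$ has no flat waist. Then there is $\kappa>0$, depending only on $\Omega$ and $\Lambda$, such that every stable solution of \eqref{P} with
\begin{equation}\label{expo}
\liminf_{R\to+\infty}e^{-\kappa R}E(R)=0
\end{equation}
is a function of $y$ alone. If $\Omega$ is the unit ball, $n\ge2$ and $\Lambda=1$, one can take $\kappa=\sqrt{4n-5}$.
\end{theorem}

The rate does not depend on $f$, on $g$ or on the behavior of $a$ in $y$, and no uniform ellipticity is needed. Testing \eqref{weak} with $u$ times the square of a cutoff shows that \eqref{expo} holds whenever $u$, $a(y,|\nabla u|)$ and $g(y,u)$ grow subexponentially.

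The exponential scale cannot be improved in any domain. Indeed,
\begin{equation}\label{cosh}
u(x,y)=\cosh(\sqrt{\lambda_1}\,y)\,\varphi_1(x)
\end{equation}
is a stable solution for $a\equiv1$, $f\equiv g\equiv0$, and its energy grows like $e^{2\sqrt{\lambda_1}R}$. In the unit ball the test function $x_1$ gives $\lambda_1\le n+2$. The best rate for $\Lambda=1$ therefore lies between $\sqrt{4n-5}$ and $\sqrt{4n+8}$.

\subsection{Counterexamples in domains with a flat waist}

In every domain not covered by Theorem \ref{T2}, condition \eqref{par} is optimal, even for the Laplacian. We call a continuous function $m:[0,+\infty)\to(0,+\infty)$ \emph{doubling} if $m(y_1)\le Cm(y_2)$ whenever $\frac12\le\frac{1+y_1}{1+y_2}\le2$.

\begin{theorem}\label{T3}
Suppose that $\Omega$ has a flat waist, and let $m$ be a doubling function with $\int_0^{\infty}dy/m(y)<+\infty$. Then there exist $g\in C^\infty([0,+\infty)\times\R)$ and a bounded stable solution $u\in C^3(\overline\C)$ of \eqref{P}, with $a\equiv1$ and $f\equiv0$, such that, for some $C>0$,
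\[
C^{-1}m(y)\le E'(y)\le Cm(y)\qquad\text{for all }y>0.
\]
In particular, $u$ is not a function of $y$ alone.
\end{theorem}

For instance, in such a domain the classification holds if $E(R)=O(R^2\log R)$ and fails under the bound $O(R^2\log^{1+\epsilon}R)$, for every $\epsilon>0$. No smooth convex domain has a threshold intermediate between \eqref{par} and \eqref{expo}.

\subsection{The sharp rate for affine interior reactions}

The interior reaction in Theorem \ref{T3} has to be nonlinear. The next result covers, for example, $a=y^\vartheta$ and $g\equiv0$, which is the extension problem for the fractional powers of the Neumann Laplacian.

\begin{theorem}\label{T4}
Suppose that $a=a(y)$ and $g(y,u)=c(y)u+d(y)$. Then, whether or not $\Omega$ has a flat waist, every stable solution of \eqref{P} that satisfies \eqref{expo} with $\kappa=2\sqrt{\lambda_1}$ is a function of $y$ alone.
\end{theorem}

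By \eqref{cosh}, this rate is sharp. For general $a$ and $g$ we do not determine the best value of $\kappa$ in Theorem \ref{T2}.

\subsection{Application to Neumann problems in bounded domains}

If $F\in C^1(\R)$ and $v\in C^2(\overline\Omega)$ is a nonconstant solution of $-\Delta v=F(v)$ with $\pa_\nu v=0$, then by \cite{CH,Ma}
\[
\lambda(F,v):=\min_{\|\varphi\|_{L^2(\Omega)}=1}\int_\Omega\big(|\nabla\varphi|^2-F'(v)\varphi^2\big)<0.
\]
Upper bounds for $\lambda(F,v)$ involving $\sup F'$ are given in \cite{N2}. We characterize the domains that admit a negative bound independent of $F$.

\begin{corollary}\label{Cor}
The supremum of $\lambda(F,v)$ over all such pairs $(F,v)$ is negative if and only if $\Omega$ has no flat waist. In the unit ball of $\R^n$, $n\ge2$, it is at most $\frac54-n$.
\end{corollary}

\subsection{Plan of the paper}

Section \ref{S2} contains some auxiliary facts. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. The counterexamples are built in Section \ref{S5}. Sections \ref{S6} and \ref{S7} contain the proofs of Theorem \ref{T4} and Corollary \ref{Cor}.

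\section{Tools}\label{S2}

\subsection{An identity of Poincar\'e type}

Given a solution $u$, set $\rho:=|\nabla_xu|$ and, where $\rho>0$, $N:=\nabla_xu/\rho=(N^1,\dots,N^n)$. Vectors of $\R^n$ are identified with horizontal vectors of $\R^{n+1}$. For $y>0$ let
\[
\G(y):=\int_{\{\rho(\cdot,y)>0\}}\rho^2\sum_{j=1}^n\langle\B\nabla N^j,\nabla N^j\rangle\,dx+\int_{\pa\Omega\times\{y\}}a\,\II(\nabla_xu,\nabla_xu)\ \ge0.
\]
Differentiating the Neumann condition along $\pa_L\C$ gives
\begin{equation}\label{bdry}
\pa_\nu u_y=0,\qquad D^2_xu(\nu,\tau)=-\II(\nabla_xu,\tau)\quad\text{for $\tau$ tangent to }\pa\Omega.
\end{equation}
The next identity is the computation behind \cite[Theorem 1.1]{DSV}, which goes back to Sternberg and Zumbrun \cite{SZ}.

\begin{lemma}\label{L:id}
Let $u$ be a solution, and let $\psi=\psi(y)$ be Lipschitz on $[0,+\infty)$ with bounded support. Then
\begin{equation}\label{id}
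I(\psi\rho)+\int_0^\infty\G\,\psi^2\,dy=\int_\C\rho^2\langle\B\nabla\psi,\nabla\psi\rangle\le\Lambda\int_0^\infty E'\,(\psi')^2\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=\sum_j\pa_{x_j}(\psi^2u_j)\in\mathcal A$ in \eqref{weak} and integrate by parts in $x$. Using $\pa_{x_j}(a\nabla u)=\B\nabla u_j$, the Neumann condition and \eqref{bdry}, we get
\begin{multline*}
\sum_j\int_\C\langle\B\nabla u_j,\nabla(\psi^2u_j)\rangle+\int_\C g_u\rho^2\psi^2-\int_{\pa_B\C}f'(u)\rho^2\psi^2\\
=-\int_{\pa_L\C}a\,\II(\nabla_xu,\nabla_xu)\psi^2.
\end{multline*}
The left side equals $\sum_jI(\psi u_j)-\int_\C\rho^2\langle\B\nabla\psi,\nabla\psi\rangle$. On $\{\rho>0\}$ we have $\nabla(\psi u_j)=N^j\nabla(\psi\rho)+\psi\rho\nabla N^j$ and $\sum_jN^j\nabla N^j=0$. On $\{\rho=0\}$ the gradients of $\psi u_j$ and $\psi\rho$ vanish almost everywhere. This gives \eqref{id}.
\end{proof}

\subsection{Cutoff functions}

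\begin{lemma}\label{L:cut}
Let $p\ge0$ be continuous on $[r,+\infty)$, with $\int_r^\infty dy/p=+\infty$. Then there are Lipschitz functions $\psi:[0,+\infty)\to[0,1]$ with bounded support, equal to $1$ on $[0,r]$, for which $\int_r^\infty p\,(\psi')^2$ is arbitrarily small.
\end{lemma}

\begin{proof}
The number $J=\int_r^R(p+\epsilon)^{-1}$ is as large as we wish for $R$ large and $\epsilon>0$ small. Take $\psi(y)=J^{-1}\int_y^R(p+\epsilon)^{-1}$ on $[r,R]$ and $\psi=0$ for $y\ge R$. Then $\int p\,(\psi')^2\le1/J$.
\end{proof}

\subsection{The boundary near a flat waist}

\begin{lemma}\label{L:geo}
Suppose that $\Omega\cap\{x_n=0\}$ is a flat waist. If $(x',x_n)\in\Omega$, then $(x',0)\in\Omega$. Moreover, $\nu_n:=\nu\cdot e_n$ satisfies
\begin{equation}\label{nu}
|\nu_n|\le C|x_n|^3,\qquad|\nabla_{\pa\Omega}\,\nu_n|\le Cx_n^2\qquad\text{on }\pa\Omega.
\end{equation}
\end{lemma}

\begin{proof}
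The case $n=1$ is trivial. For $n\ge2$, the supporting hyperplanes at the points of $\pa\Omega\cap\{x_n=0\}$ are parallel to $e_n$, which gives the first claim. It suffices to prove \eqref{nu} near such a point. After a rotation fixing $e_n$, the boundary is there the graph $x_1=\Gamma(x_2,\dots,x_n)$ of a convex $C^4$ function, with $\Gamma_n=\Gamma_{nn}=0$ on $\{x_n=0\}$. Since $\Gamma_{nn}\ge0$, also $\nabla\Gamma_{nn}=0$ on $\{x_n=0\}$. By Taylor's formula $|\nabla\Gamma_n|\le Cx_n^2$ and $|\Gamma_n|\le C|x_n|^3$. As $\nu_n=\Gamma_n/\sqrt{1+|\nabla\Gamma|^2}$, this proves \eqref{nu}.
\end{proof}

\section{Classification in arbitrary convex domains: proof of Theorem \ref{T1}}\label{S3}

By \eqref{par} and Lemma \ref{L:cut}, there are cutoffs $\psi_i$ with $\psi_i=1$ on $[0,i]$ and $\int E'(\psi_i')^2\to0$. Stability and \eqref{id} give $I(\psi_i\rho)\to0$. Let $\zeta\in C^1_c(\overline\Omega\times(0,+\infty))$. For large $i$ we have $\psi_i=1$ on the support of $\zeta$, so the Cauchy--Schwarz inequality for the nonnegative form $I$ yields
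\[
\Big|\int_\C\big(\langle\B\nabla\rho,\nabla\zeta\rangle+g_u(y,u)\rho\,\zeta\big)\Big|^2\le I(\psi_i\rho)\,I(\zeta)\longrightarrow0.
\]
Thus $\rho\ge0$ is a continuous weak solution of $\dv(\B\nabla\rho)=g_u\rho$, with homogeneous conormal condition on $\pa_L\C$. On compact subsets of $\overline\Omega\times(0,+\infty)$ this equation is uniformly elliptic with bounded coefficients. The Harnack inequality \cite[Theorem 8.20]{GT} applies at interior points, and also at points of $\pa_L\C$ after flattening and even reflection. Hence $\{\rho=0\}$ is both open and closed in $\overline\Omega\times(0,+\infty)$.

This set is not empty: by the Neumann condition, $\nabla_xu$ vanishes at any maximum point of $u(\cdot,1)$ in $\overline\Omega$. Therefore $\rho\equiv0$. \qed

\section{Classification under exponential growth: proof of Theorem \ref{T2}}\label{S4}

We show that $\G$ controls $E'$ at each height, by integrating the divergence of a vector field tangent to the level sets of $u(\cdot,y)$. The idea of combining the formula of \cite{SZ} with a functional inequality on level sets comes from Cabr\'e's work on regularity \cite{Ca}; see also \cite{CM}. Here the field has to be adapted to the degenerate directions of $\II$.

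\subsection{A lower bound for the geometric term}

Let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$. We call $Z\in C^1(\overline\Omega\times S^{n-1},\R^n)$ \emph{admissible} if $Z(x,\omega)\cdot\omega=0$ everywhere and
\begin{equation}\label{adm}
Z(x,\omega)\cdot\nu(x)\le\II_x(\omega,\omega)\qquad\text{whenever }x\in\pa\Omega\text{ and }\omega\perp\nu(x).
\end{equation}
Let $A_Z:=\Pi_\omega D_\omega Z$, an endomorphism of $\omega^\perp$, and let $|A_Z|$ be its Hilbert--Schmidt norm. Set
\[
c_Z:=\min_{\overline\Omega\times S^{n-1}}\Big(\tr D_xZ-\frac14|A_Z|^2-\frac\Lambda4|Z|^2\Big).
\]

\begin{proposition}\label{P:gap}
If $u$ is a solution and $Z$ is admissible, then $\G(y)\ge c_ZE'(y)$ for every $y>0$.
\end{proposition}

\begin{proof}
Fix $y$. Let $V:=a\rho^2Z(x,N)$ where $\rho>0$, and $V:=0$ elsewhere. On $\{\rho>0\}$ we have $|V|\le C\rho^2$ and, by \eqref{ell}, $|D_xV|\le C\rho$. So $V\in C^1(\overline\Omega)$, with $D_xV=0$ on $\{\rho=0\}$.

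At a point where $\rho>0$, let $\tau_1,\dots,\tau_{n-1}$ be an orthonormal basis of $N^\perp\subset\R^n$. Differentiating $Z\cdot\omega=0$ gives $\omega\cdot D_\omega Z[v]=-Z\cdot v$ for $v\perp\omega$. Hence
\[
\dv_x\big(Z(x,N)\big)=\tr D_xZ+\sum_i\tau_i\cdot A_Z\pa_{\tau_i}N-Z\cdot\pa_NN.
\]
Next, $\pa_{x_j}\rho=N\cdot\nabla u_j$. Since $a\rho=N\cdot a\nabla u$ and $\pa_{x_j}N\perp\nabla u$, we also have $\pa_{x_j}(a\rho)=\langle\B N,\nabla u_j\rangle$. As $Z\perp N$, we have $\sum_jZ^j\nabla u_j=\rho\sum_jZ^j\nabla N^j$. Therefore
\[
Z\cdot\nabla_x(a\rho^2)=a\rho^2\,Z\cdot\pa_NN+\rho^2\sum_jZ^j\langle\B N,\nabla N^j\rangle.
\]
The terms containing $Z\cdot\pa_NN$ cancel, and we obtain
\begin{equation}\label{divV}
\dv_xV=a\rho^2\tr D_xZ+a\rho^2\sum_i\tau_i\cdot A_Z\pa_{\tau_i}N+\rho^2\sum_jZ^j\langle\B N,\nabla N^j\rangle.
\end{equation}

Since $\tau_i\perp\nabla u$, we have $\B\tau_i=a\tau_i$. Thus $\tau_1,\dots,\tau_{n-1},N$ are orthogonal for the scalar product defined by $\B$. Bessel's inequality and $\langle\B N,N\rangle\le\Lambda a$ give
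\[
\sum_j\langle\B\nabla N^j,\nabla N^j\rangle\ge a\sum_i|\pa_{\tau_i}N|^2+\frac1{\Lambda a}\sum_j\langle\B N,\nabla N^j\rangle^2.
\]
Applying Young's inequality to the last two terms of \eqref{divV}, we find
\[
\dv_xV+\rho^2\sum_j\langle\B\nabla N^j,\nabla N^j\rangle\ge c_Z\,a\rho^2.
\]
We integrate over $\Omega$. On $\pa\Omega\cap\{\rho>0\}$ we have $N\perp\nu$, so $V\cdot\nu\le a\,\II(\nabla_xu,\nabla_xu)$ by \eqref{adm}. The claim follows from the divergence theorem.
\end{proof}

\subsection{Construction of the vector field}

\begin{lemma}\label{L:Z}
If $\Omega$ has no flat waist, there is an admissible $Z$ with $c_Z>0$. If $\Omega$ is the unit ball, $n\ge2$ and $\Lambda=1$, there is one with $c_Z\ge n-\frac54$.
\end{lemma}

\begin{proof}
Necessarily $n\ge2$. Consider the compact set $\mathcal P:=\{(\omega,x\cdot\omega):\omega\in S^{n-1},\,x\in\overline\Omega\}$. Fix $(\omega_0,h_0)\in\mathcal P$ and let $H=\{x\cdot\omega_0=h_0\}$. We claim that there are $Y\in C^1(\R^n,\R^n)$ and $L>0$ such that
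\begin{equation}\label{Y}
\begin{gathered}
\tr(\Pi_\omega DY(x))>0,\\
Y(x)\cdot\nu(x)<L\,\II_x(\omega,\omega)\quad\text{if }x\in\pa\Omega\text{ and }\omega\perp\nu(x),
\end{gathered}
\end{equation}
for $\omega=\omega_0$ and all $x\in\overline\Omega\cap H$.

If $H$ does not meet $\Omega$, then $\nu=\pm\omega_0$ on $\overline\Omega\cap H$, and $Y(x)=x$ works. Otherwise $H$ is transversal to $\pa\Omega$, and $\Sigma=\Omega\cap H$ is a $C^{4,\alpha}$ convex domain of $H$. The points of $\pa\Sigma$ where one of the two conditions of Definition \ref{D} fails form a nonempty relatively open set $O$. Choose $b\in C^2(\pa\Sigma)$ with $\{b\ge0\}\subset O$ and $\int_{\pa\Sigma}b=|\Sigma|$. Let $\zeta\in C^2(\overline\Sigma)$ solve $\Delta\zeta=1$ in $\Sigma$ with normal derivative $b$, and let $Y$ be a $C^1$ extension of $\nabla\zeta$. Then $\tr(\Pi_{\omega_0}DY)=1$ on $\overline\Sigma$, and $Y\cdot\nu=b$ at the points of $\pa\Sigma$ where $\nu\perp\omega_0$. On the compact set $\{b\ge0,\ \nu\perp\omega_0\}$ we have $\II(\omega_0,\omega_0)>0$. So the claim holds for $L$ large.

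By compactness, the strict inequalities \eqref{Y} persist for all $(x,\omega)\in\overline\Omega\times S^{n-1}$ with $(\omega,x\cdot\omega)$ in a neighborhood of $(\omega_0,h_0)$. Cover $\mathcal P$ by finitely many such neighborhoods, with fields $Y_i$ and a subordinate smooth partition of unity $\vartheta_i$, and set
\[
Z_0(x,\omega):=\sum_i\vartheta_i(\omega,x\cdot\omega)\,\Pi_\omega Y_i(x).
\]
The $x$-gradient of $\vartheta_i(\omega,x\cdot\omega)$ is parallel to $\omega$. Hence $\tr D_xZ_0=\sum_i\vartheta_i\tr(\Pi_\omega DY_i)>0$. For small $\epsilon>0$ the field $Z=\epsilon Z_0$ is admissible. Moreover $c_Z>0$, because the negative terms in its definition are $O(\epsilon^2)$.

In the unit ball take $Z=(1+h^2)\Pi_\omega x$, with $h=x\cdot\omega$. This field satisfies \eqref{adm} with equality, and
\[
\tr D_xZ=(n-1)(1+h^2),\qquad A_Z=h\big(2\,\Pi_\omega x\otimes\Pi_\omega x-(1+h^2)\mathrm{Id}\big).
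\]
Since $|\Pi_\omega x|^2\le1-h^2$, we have $|A_Z|^2\le(n-1)h^2(1+h^2)^2$ and $|Z|^2\le(1+h^2)^2(1-h^2)$. For $\Lambda=1$, the expression defining $c_Z$ is thus at least
\[
n-1+(n-1)h^2\Big(1-\frac{(1+h^2)^2}4\Big)-\frac{(1+h^2)^2(1-h^2)}4\ge n-1-\frac{(1-h^2)^2}4.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T2}]
Take $Z$ from Lemma \ref{L:Z} and put $\kappa:=2\sqrt{c_Z/\Lambda}$. By stability, \eqref{id} and Proposition \ref{P:gap},
\[
\frac{\kappa^2}4\int_0^\infty E'\psi^2\le\int_0^\infty E'(\psi')^2.
\]
For $R>r+1$ choose $\psi(y)=e^{-\kappa(y-r)_+/2}\min\{1,(R-y)_+\}$. The two integrands agree on $(r,R-1)$, and so
\[
\frac{\kappa^2}4E(r)\le\Big(1+\frac\kappa2\Big)^2e^{-\kappa(R-1-r)}E(R).
\]
By \eqref{expo}, $E(r)=0$ for every $r$.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{T3}}\label{S5}

We choose coordinates in which $\Omega\cap\{x_n=0\}$ is a flat waist containing the origin. In particular $x\cdot\nu\ge c>0$ on $\pa\Omega$.

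The solution will be an Allen--Cahn layer along the waist, which becomes thinner as $y$ grows. Layers across straight parts of a domain are known to be almost neutrally stable \cite{CP,AFK}. The convergence of $\int dy/m$ gives a Hardy inequality that absorbs the remaining instability. The main difficulty is to keep the layer close to the waist at all heights. We do so with a small forcing term, determined together with the solution.

We first construct a solution, even in $y$, of a weighted equation in $\Omega\times\R$. The weight is removed at the end.

\subsection{Choice of the equation}

Replace $m(t)$ by the average of $m(\theta t)$ against a smooth probability density in $\theta$ with compact support in $(1,2)$. This changes $m$ by a bounded factor, so we may assume that $m$ is smooth, with $|m^{(j)}(t)|\le C_jm(t)/t^j$ for $t\ge1$. By doubling, we can fix $M\ge2$ with $m(t)\le Ct^{M-2}$ for $t\ge1$. Given a large parameter $T$, define the following functions of $y\in\R$:
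\begin{gather*}
t=\sqrt{T^2+y^2},\qquad k=t^M,\qquad a=\frac{m(t)}k,\qquad\ell=\frac{k'}k,\\
\eta=k^{-3/2},\qquad\gamma=k^{-7/4},\qquad\delta=k^{-10},\qquad S=10\log k.
\end{gather*}
In this section constants do not depend on $T$, and $o(\cdot)$ refers to $T\to+\infty$, uniformly in $X$. All statements are meant for $T$ large. If $h$ is $a$ or a power of $k$, then $|h^{(j)}|\le C_jh/t^j$. Moreover $S^2/t=o(1)$.

We set
\[
\LL:=\Delta+\frac{a'}a\,\pa_y,\qquad q:=\tanh,\qquad\chi(x):=1+|x|^2.
\]
Thus $q'=1-q^2$, $q''=-2qq'$, and $q'(s)\le4k^{-20}$ for $|s|\ge S$. Fix an even $\xi\in C_c^\infty(-2,2)$ with $\xi=1$ on $[-1,1]$. Define $\widehat G(y,r)=0$ for $|r|\ge1$, and
\[
\widehat G(y,q(s)):=q'(s)\,\xi\Big(\frac s{\sqrt k}\Big)\Big(\frac{\LL k}k\,s-2\ell^2s^2q(s)\Big).
\]
This function is smooth, and $|\pa_r\widehat G|\le Ck$. For a real number $\mu$, put
\[
G_\mu(y,r):=2k^2(r^3-r)+\widehat G(y,r)+\mu(1-r^2).
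\]
For $|r|\le2$ and $|\mu|\le\eta$ we have
\begin{equation}\label{G}
\begin{gathered}
G_\mu(y,\pm1)=0,\qquad|\pa_rG_\mu|\le Ck^2,\qquad|\pa_yG_0|\le Ck^2|1-r^2|,\\
\pa_rG_\mu\ge k^2\quad\text{if }|r|\ge\tfrac45.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:loc}
Fix $C_0>0$. Let $\sigma$ be of class $C^2$ near $X\in\overline\Omega\times\R$, and set $s=kx_n+\sigma$ and $w=q(s)\pm\delta\chi$. The following hold at $X$, with matching signs.
\begin{enumerate}
\item[(i)] If $|\sigma|+|\nabla\sigma|\le C_0\eta$ and $|\mu|\le\eta$, then
\[
\pm\Big[\frac{\LL w-G_\mu(y,w)}{q'(s)}-\big(\Delta\sigma-4kq(s)\sigma_n-\mu\big)\Big]\le o(\eta)-k\,\mathbf 1_{\{|s|>S\}}.
\]
\item[(ii)] If $x\in\pa\Omega$, $|\sigma|\le1$ and $\pm\pa_\nu\sigma\ge\gamma\,\pa_\nu\chi$, then $\pm\pa_\nu w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the upper sign, the other being symmetric. We have $\LL(q(s))=q'(s)(\LL s-2q(s)|\nabla s|^2)$, where
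\[
\LL s=\frac{\LL k}k(s-\sigma)+\LL\sigma,\qquad|\nabla s|^2=k^2+2k\sigma_n+|\nabla_x\sigma|^2+(\ell s+\sigma_y-\ell\sigma)^2.
\]
With $\epsilon=|\sigma|+|\nabla\sigma|$, this gives
\begin{multline}\label{comp}
\frac{\LL(q(s))-G_\mu(y,q(s))}{q'(s)}=\Delta\sigma-4kq(s)\sigma_n-\mu\\
+\Big(1-\xi\Big(\frac s{\sqrt k}\Big)\Big)\Big(\frac{\LL k}ks-2\ell^2s^2q(s)\Big)+O\Big(\frac{\epsilon(1+|s|)}t+\epsilon^2\Big).
\end{multline}
The second line is $o(\eta)$ if $|s|\le S$. It is $O(k^2)$ in any case, since $|s|\le Ck$.

It remains to estimate
\[
\frac{\LL(\delta\chi)-G_\mu(y,w)+G_\mu(y,q(s))}{q'(s)}.
\]
If $|s|\le2$, this is $O(k^2\delta)=o(\eta)$. If $|s|\ge2$, the numerator is at most $-k^2\delta/2$ by \eqref{G}. The quotient is then negative, and it is at most $-k^{12}/8$ when $|s|>S$. This proves (i).

For (ii), write $\pa_\nu w=q'(s)(k\nu_n+\pa_\nu\sigma)+\delta\,\pa_\nu\chi$ and recall that $\pa_\nu\chi\ge2c$. If $|s|\le S$, then $k|\nu_n|\le Ck^{-2}S^3=o(\gamma)$ by \eqref{nu}. If $|s|>S$, then $kq'(s)=o(\delta)$. In both cases $\pa_\nu w>0$.
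\end{proof}

We use the barriers
\[
\overline u:=q(kx_n+\eta+\gamma\chi)+\delta\chi,\qquad\underline u:=q(kx_n-\eta-\gamma\chi)-\delta\chi.
\]
For $\sigma=\pm(\eta+\gamma\chi)$ we have $\Delta\sigma=o(\eta)$ and $\mp4kq(s)\sigma_n=-8\gamma(s-\sigma)q(s)\le8\gamma|\sigma|$. So, for each fixed $K\in(0,1]$, Lemma \ref{L:loc} gives
\begin{equation}\label{bar}
\LL\overline u\le G_{K\eta}(y,\overline u),\qquad\LL\underline u\ge G_{-K\eta}(y,\underline u),\qquad\pa_\nu\overline u>0>\pa_\nu\underline u.
\end{equation}
The two barriers require opposite forcing terms, and our forcing term must not depend on $x$. We therefore need to know that a solution cannot approach both barriers at the same height.

\subsection{An oscillation estimate}

For $\underline u\le u\le\overline u$ define
\[
\sigma^\pm:=q^{-1}(u\mp\delta\chi)-kx_n,
\]
with $q^{-1}=-\infty$ on $(-\infty,-1]$ and $q^{-1}=+\infty$ on $[1,+\infty)$. Then
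\begin{equation}\label{sig}
\sigma^+\le2\eta,\qquad\sigma^-\ge-2\eta,\qquad\sigma^+<\sigma^-.
\end{equation}
The next proof uses the two-point maximum principle, as in \cite{IL,AC}.

\begin{lemma}\label{L:osc}
There is $K\in(0,1]$, depending only on $\Omega$, with the following property. Let $u\in C^2(\overline\Omega\times\R)$ satisfy $\underline u\le u\le\overline u$, $\pa_\nu u=0$ and $\LL u=G_{\mu(X)}(y,u)$, where $|\mu(X)|\le K\eta$. Then
\[
\sigma^+(x,y)-\sigma^-(\tilde x,y)\le\eta(y)/4\qquad\text{for all }x,\tilde x\in\overline\Omega,\ y\in\R.
\]
\end{lemma}

\begin{proof}
Let $\theta=1/(8\operatorname{diam}\Omega)$, $L=60/\theta$ and $K=\min\{1,\theta/(4L)\}$. The function $\phi(r)=\theta(r-r^2/(6L))$ satisfies $0\le\phi'\le\theta$ on $[0,3L]$. Fix $y_0$ and put $\eta_0=\eta(y_0)$. On $Q=\overline\Omega\times[y_0-L,y_0+L]$, which has diameter at most $3L$, the functions $t$, $k$, $\eta$ are constant up to a factor $1+o(1)$. Set $p=\gamma\chi+5\eta_0(y-y_0)^2/L^2$ and
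\[
\Phi(X,\tilde X):=\sigma^+(X)-\sigma^-(\tilde X)-p(X)-p(\tilde X)-\eta_0\,\phi(|X-\tilde X|).
\]
Since $\phi(\operatorname{diam}\Omega)\le1/8$ and $\gamma=o(\eta)$, it suffices to show that $\Phi\le0$ on $Q\times Q$.

Otherwise the upper semicontinuous function $\Phi$ has a positive maximum at some $(X,\tilde X)$. From now on $\sigma^+$ is evaluated at $X$ and $\sigma^-$ at $\tilde X$, and a tilde marks other quantities evaluated at $\tilde X$. By \eqref{sig}, we have $|\sigma^\pm|\le3\eta_0$, $r:=|X-\tilde X|>0$, and $|y-y_0|,|\tilde y-y_0|<L$.

If $x\in\pa\Omega$, then $(x-\tilde x)\cdot\nu(x)\ge0$ by convexity, so maximality gives $\pa_\nu\sigma^+\ge\gamma\,\pa_\nu\chi$. Since $u=q(kx_n+\sigma^+)+\delta\chi$ near $X$, Lemma \ref{L:loc}(ii) contradicts $\pa_\nu u=0$. In the same way $\tilde x\notin\pa\Omega$.

So the maximum is interior. With $v=(X-\tilde X)/r$ we get
\begin{equation}\label{first}
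\nabla\sigma^+=\eta_0\phi'(r)v+\nabla p(X),\qquad\nabla\sigma^-=\eta_0\phi'(r)v-\nabla p(\tilde X),
\end{equation}
and both gradients are $O(\eta_0)$. Add the second derivatives of $\Phi$ in the directions $(v,-v)$ and $(v_i,v_i)$, where the $v_i$ form an orthonormal basis of $v^\perp$. This gives
\begin{equation}\label{second}
\Delta\sigma^+-\Delta\sigma^-\le\eta_0\Big(4\phi''+\frac{20}{L^2}+o(1)\Big)=-\eta_0\Big(\frac\theta L+o(1)\Big).
\end{equation}
On the other hand, let $s=kx_n+\sigma^+$ and $\tilde s=\tilde k\tilde x_n+\sigma^-$. Lemma \ref{L:loc}(i) gives
\begin{equation}\label{lower}
\begin{split}
\Delta\sigma^+-\Delta\sigma^-\ge{}&4\big(kq(s)\sigma^+_n-\tilde kq(\tilde s)\sigma^-_n\big)-(2K+o(1))\eta_0\\
&+k\,\mathbf 1_{\{|s|>S\}}+\tilde k\,\mathbf 1_{\{|\tilde s|>\tilde S\}}.
\end{split}
\end{equation}
The first line on the right is $O(k\eta_0)$. By \eqref{second}, both indicator functions vanish, and so $|x_n|+|\tilde x_n|\le CS/k$.

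Put $z=x_n-\tilde x_n$. By \eqref{first},
\[
kq(s)\sigma^+_n-\tilde kq(\tilde s)\sigma^-_n=\eta_0\phi'(r)\,\frac zr\,\big(kq(s)-\tilde kq(\tilde s)\big)+O(\gamma S),
\]
and $\gamma S=o(\eta_0)$. Since $|k-\tilde k|\le Ckr/t$, we can write
\[
kq(s)-\tilde kq(\tilde s)=k\big(q(kx_n)-q(k\tilde x_n)\big)+\mathcal R,\qquad|\mathcal R|\le Ck\eta_0+CSkr/t.
\]
The first term on the right has the sign of $z$. Using $|z|\le\min\{r,CS/k\}$, we find
\[
|z\mathcal R|/r\le Ck\eta_0+CS^2/t=o(1).
\]
Thus \eqref{lower} yields $\Delta\sigma^+-\Delta\sigma^-\ge-(2K+o(1))\eta_0$. This contradicts \eqref{second}, because $2K\le\theta/(2L)$.
\end{proof}

\subsection{Existence of the layer}

\begin{proposition}\label{P:ex}
There are $\mu_*\in C^\infty(\R)$ and $u\in C^3(\overline\Omega\times\R)$, both even in $y$, such that
\[
\LL u=g_*(y,u):=G_{\mu_*(y)}(y,u),\qquad\pa_\nu u=0,\qquad\underline u\le u\le\overline u.
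\]
Moreover, $|\mu_*|\le\eta$ and $|\mu_*'|\le C(\eta+|u_y(0,y)|)$.
\end{proposition}

\begin{proof}
Take $K$ from Lemma \ref{L:osc}. Let $\mathcal K$ be the set of continuous functions $v$, even in $y$, with $\underline u\le v\le\overline u$. It is closed and convex for the topology of locally uniform convergence on $\overline\Omega\times\R$. Let $u^\pm=q(kx_n\pm\frac34\eta)\pm\delta\chi$, so that $\underline u<u^-<u^+<\overline u$. Fix a smooth $\Theta:\R\to[-1,1]$ with $\Theta(r)=\pm1$ for $\pm r\ge1$. For $v\in\mathcal K$ set
\[
\mu[v]:=K\eta\,\Theta\Big(\frac{4v(0,y)}\eta+18\,\frac{(v-u^+)_+}{\overline u-u^+}-18\,\frac{(u^--v)_+}{u^--\underline u}\Big).
\]
Since $|v(0,y)|\le2\eta$, we have $\mu[v]=K\eta$ wherever $v\ge(u^++\overline u)/2$, and $\mu[v]=-K\eta$ wherever $v\le(u^-+\underline u)/2$.

Choose a smooth even function $P(y)\ge1$ so large that, for all $x\in\overline\Omega$, $|r|\le2$ and $|\mu|\le\eta$,
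\[
P\ge|\pa_rG_\mu(y,r)|,\qquad P\min\{\overline u-u^+,\,u^--\underline u\}\ge4|G_\mu(y,r)|.
\]
Then $F[v]:=Pv-G_{\mu[v]}(y,v)$ satisfies $F[v]\le P\overline u-G_{K\eta}(y,\overline u)$. Indeed, the first condition on $P$ gives this where $v\ge(u^++\overline u)/2$, and the second gives it elsewhere. The analogous lower bound holds too. By \eqref{bar},
\[
(P-\LL)\underline u\le F[v]\le(P-\LL)\overline u.
\]
Hence the problem $(P-\LL)w=F[v]$, $\pa_\nu w=0$, has a solution between $\underline u$ and $\overline u$: solve it in $\Omega\times(-R,R)$ with $w=\overline u$ at the two ends, and let $R\to\infty$. Bounded solutions are unique, by comparison with small multiples of $\cosh(y/2)$. So $w$ is even, and $v\mapsto w$ maps $\mathcal K$ into itself. By local $W^{2,p}$ estimates and uniqueness, this map is continuous and has relatively compact image. The Schauder--Tychonoff theorem gives a fixed point $u$. It solves $\LL u=G_{\mu[u]}(y,u)$. As $\mu[u]$ is locally Lipschitz, $u\in C^2(\overline\Omega\times\R)$.

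We claim that $\mu[u]$ coincides with $\mu_*(y):=K\eta\,\Theta(4u(0,y)/\eta)$. This is clear where $u^-\le u\le u^+$. If $u>u^+$ at $(x,y)$, then $\sigma^+(x,y)>\frac34\eta$, so $\sigma^-(0,y)>\frac12\eta$ by Lemma \ref{L:osc}. Then $u(0,y)\ge q(\eta/2)-\delta\ge\eta/4$, and both $\mu[u](x,y)$ and $\mu_*(y)$ equal $K\eta$. The case $u<u^-$ is symmetric.

Bootstrapping interior regularity shows that $u(0,\cdot)$ and $\mu_*$ are smooth. Boundary Schauder estimates then give $u\in C^3(\overline\Omega\times\R)$. The bounds on $\mu_*$ follow from its formula.
\end{proof}

\subsection{Derivative estimates and stability}

Let $u$ be given by Proposition \ref{P:ex}, and set $U=q(kx_n)$ and $b=q'(kx_n)$. Considering separately $|kx_n|\le S$ and $|kx_n|>S$, we see that
\begin{equation}\label{tail}
(kx_n^2+k^2|x_n|^3)\,b\le C(k^{-1}S^3b+\delta).
\end{equation}

\begin{lemma}\label{L:der}
We have $|\nabla(u-U)|\le Ck(\eta b+\delta)$ and $|D^2u|\le Ck^2(b+\delta)$.
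\end{lemma}

\begin{proof}
We work in the intersection of $\overline\Omega\times\R$ with a ball of radius $2/k$ centered at the given point. There $k$, $\eta$, $\delta$ and $b$ vary by bounded factors. After dilation by $k$, the coefficients of $\LL$ and the boundary are uniformly regular.

The barriers give $|u-U|\le C(\eta b+\delta)$. By \eqref{comp} with $\sigma\equiv0$, we have $\LL U-G_0(y,U)=O(\delta)$. So \eqref{G} gives $|\LL(u-U)|\le Ck^2(\eta b+\delta)$. By \eqref{nu} and \eqref{tail}, the boundary datum $h=\pa_\nu(u-U)=-k\nu_nb$ satisfies
\[
k|h|+|\nabla_{\pa\Omega\times\R}\,h|\le Ck^2(\eta b+\delta).
\]
The rescaled $W^{2,p}$ estimate for the Neumann problem, with $p>n+1$, proves the first claim.

In particular $|\nabla u|\le Ck(b+\delta)$ and $|\mu_*'|\le Ck$. By \eqref{G}, the function $g_*(y,u(X))$ is $O(k^2(b+\delta))$, and its gradient is $O(k^3(b+\delta))$. One of the functions $u\pm1$ is $O(b+\delta)$ in the ball, and it has zero Neumann datum. The rescaled Schauder estimate for this function proves the second claim.
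\end{proof}

\begin{lemma}\label{L:st}
Let $W=\pa_rg_*(y,u)$. For every $\varphi\in C^1(\overline\C)$ with bounded support,
\[
I_*(\varphi):=\int_\C a\big(|\nabla\varphi|^2+W\varphi^2\big)\ge0.
\]
\end{lemma}

\begin{proof}
Set $\beta=u_n+k^{-5}$ and $\beta_0=kb+k^{-5}$. By Lemma \ref{L:der}, $\beta=(1+o(1))\beta_0>0$. Write $\varphi=\beta\zeta$. Since $\beta_y=0$ at $y=0$, an integration by parts gives
\begin{equation}\label{gs}
I_*(\varphi)=\int_\C a\beta^2|\nabla\zeta|^2+\int_\C a\beta\,(W\beta-\LL\beta)\,\zeta^2+\int_{\pa_L\C}a\beta\,\pa_\nu\beta\,\zeta^2.
\end{equation}

As $\LL u_n=Wu_n$, we have $W\beta-\LL\beta=(W+O(1))k^{-5}$. By \eqref{G}, this is at least $k^{-3}/2$ where $|kx_n|\ge2$. Elsewhere it is at least $-Ck^{-3}\ge-\beta_0/k$.

On the boundary, decompose $e_n$ into its tangential and normal parts. By \eqref{bdry},
\[
\pa_\nu\beta=\pa_\nu u_n=-\nabla_xu\cdot\nabla_{\pa\Omega}\,\nu_n+\nu_nD^2_xu(\nu,\nu).
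\]
Hence \eqref{nu}, Lemma \ref{L:der} and \eqref{tail} give $|\pa_\nu\beta|\le C(k^{-1}S^3b+k^2\delta)\le\beta_0/k$. Moreover $x\cdot\nabla_x\beta_0\le0$, so at each height
\[
c\int_{\pa\Omega}\beta_0^2\zeta^2\le\int_\Omega\dv_x(\beta_0^2\zeta^2x)\le C\int_\Omega\beta_0^2\big(\zeta^2+|\nabla\zeta|^2\big).
\]
Inserting these bounds in \eqref{gs}, we obtain
\[
I_*(\varphi)\ge\frac12\int_\C a\beta_0^2|\nabla\zeta|^2+\frac14\int_{\C\cap\{|kx_n|\ge2\}}ak^{-8}\zeta^2-C\int_\C\frac ak\,\beta_0^2\zeta^2.
\]
Now $\beta_0^2\le2k^2b^2+2k^{-10}$, and $k^{-10}\le k^2b^2$ where $|kx_n|\le2$. Therefore
\begin{equation}\label{almost}
I_*(\varphi)\ge\int_\C ak^2b^2\Big(\frac12|\nabla\zeta|^2-\frac Ck\,\zeta^2\Big).
\end{equation}

We change variables from $x_n$ to $s=kx_n$, so that $ak^2b^2\,dx_n=m(t)\,q'(s)^2\,ds$. Fix $(x',s)$. By Lemma \ref{L:geo}, convexity and the monotonicity of $k$, the set of $y>0$ with $(x',s/k(y))\in\Omega$ is empty or a half-line $J$. On $J$, the function $\hat\zeta(y)=\zeta(x',s/k(y),y)$ satisfies $|\hat\zeta'|=|\zeta_y-\ell x_n\zeta_n|\le2|\nabla\zeta|$, and it vanishes for large $y$. By the Cauchy--Schwarz inequality,
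\[
\int_J\frac{m(t)}k\,\hat\zeta^2\,dy\le\Big(\int_0^\infty\frac{m(t)}k\,dy\Big)\Big(\int_0^\infty\frac{dy}{m(t)}\Big)\int_Jm(t)\,(\hat\zeta')^2\,dy.
\]
The first factor is at most $C\int_0^\infty t^{-2}dy\le C/T$. The second is at most $C\int_T^\infty dy/m(y)\le C$, because $t$ is comparable to $T+y$. Multiplying by $q'(s)^2$ and integrating in $(x',s)$, we see that the right side of \eqref{almost} is nonnegative for $T$ large.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T3}]
Fix $T$ large. The integral $\int_\Omega b^2\,dx$ is comparable to $1/k$. So, by Lemma \ref{L:der}, $\int_\Omega a|\nabla_xu|^2dx$ is comparable to $ak=m(t)$. By doubling it is comparable to $m(y)$, with constants that now depend on $T$.

Let $h=\sqrt a$. This function is bounded, and $h'(0)=0$. The bounded function $\hat u=hu$ satisfies $\pa_\nu\hat u=0$ on $\pa_L\C$, $\pa_y\hat u=0$ on $\pa_B\C$, and
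\[
\Delta\hat u=g(y,\hat u),\qquad\text{where}\quad g(y,r):=h\,g_*\Big(y,\frac rh\Big)+\frac{h''}h\,r.
\]
Also $|\nabla_x\hat u|^2=a|\nabla_xu|^2$, so $\hat u$ has the required energy. Finally, an integration by parts in $y$ shows that
\[
\int_\C\big(|\nabla(h\varphi)|^2+g_u(y,\hat u)(h\varphi)^2\big)=I_*(\varphi).
\]
By Lemma \ref{L:st} and density, $\hat u$ is stable.
\end{proof}

\section{Affine interior reactions: proof of Theorem \ref{T4}}\label{S6}

For $j\ge1$ let $w_j(y)=\int_\Omega u\varphi_j\,dx$, so that $E'=a\sum_j\lambda_jw_j^2$. Let $\psi$ be Lipschitz with compact support in $(0,+\infty)$. We test \eqref{weak} with $\varphi_jw_j\psi^2$, and stability with $w_j\psi$, which does not depend on $x$. This gives
\begin{gather*}
\int\big(aw_j'(w_j\psi^2)'+(\lambda_ja+c)w_j^2\psi^2\big)\,dy=0,\\
\int\big(a((w_j\psi)')^2+cw_j^2\psi^2\big)\,dy\ge0.
\end{gather*}
Subtracting, we get $\lambda_j\int aw_j^2\psi^2\le\int aw_j^2(\psi')^2$. We multiply by $\lambda_j$ and sum over $j$ to obtain
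\begin{equation}\label{lin}
\lambda_1\int E'\psi^2\le\int E'(\psi')^2.
\end{equation}

The rest is a one-dimensional version of an argument of Li and Wang \cite{LW}. Suppose that $u$ is not a function of $y$ alone. By Theorem \ref{T1}, there is $r>0$ such that $z(y):=\int_y^\infty1/E'$ is finite for $y\ge r$. In particular $E'>0$ on $[r,+\infty)$, since near a zero $y_0$ we would have $E'(y)\le C(y-y_0)^2$. Put $p=E'z^2$, so that $(1/z)'=1/p$. Taking $\psi=z\phi$ in \eqref{lin} and using $E'z'=-1$, we find
\[
\lambda_1\int_r^\infty p\,\phi^2\le\int_r^\infty p\,(\phi')^2
\]
for every Lipschitz $\phi$ with bounded support and $\phi(r)=0$. Since $\int^\infty1/p=+\infty$, Lemma \ref{L:cut} extends this to functions $\phi$ that are constant for large $y$.

Let $\kappa=2\sqrt{\lambda_1}$ and $R>r+1$, and choose $\phi=\min\{y-r,1\}\,e^{\kappa\min\{y,R\}/2}$. The integrands agree on $(r+1,R)$, and we obtain $\int_R^\infty p\le Ce^{-\kappa R}$. Two applications of the Cauchy--Schwarz inequality now give
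\[
E(R+2)\ge\int_{R+1}^{R+2}E'\ge\frac1{z(R+1)}\ge\int_R^{R+1}\frac1p\ge\Big(\int_R^{R+1}p\Big)^{-1}\ge\frac{e^{\kappa R}}C.
\]
This contradicts \eqref{expo}. \qed

\section{Application to Neumann problems: proof of Corollary \ref{Cor}}\label{S7}

Suppose that $\Omega$ has no flat waist. By elliptic regularity $v\in H^3(\Omega)$, so $u(x,y)=v(x)$ is a solution of \eqref{P} with $a\equiv1$, $g=-F$, $f\equiv0$ and $\Lambda=1$. Neither Lemma \ref{L:id} nor Proposition \ref{P:gap} uses stability. With $\rho=|\nabla v|\not\equiv0$, they give
\[
\int_\Omega\big(|\nabla\rho|^2-F'(v)\rho^2\big)=-\G\le-c_Z\int_\Omega\rho^2.
\]
Thus $\lambda(F,v)\le-c_Z$, and Lemma \ref{L:Z} gives both upper bounds.

Suppose now that $\Omega$ has a flat waist. We repeat the construction of Section \ref{S5} with $t\equiv T$, $M=2$ and $a\equiv1$. All parameters are then constant. In Proposition \ref{P:ex} we can take $P$ constant and restrict $\mathcal K$ to functions independent of $y$. We obtain a nonconstant Neumann solution $v$ of $-\Delta v=F(v)$, with
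\[
F(v)=2k^2(v-v^3)-\mu_*(1-v^2)
\]
for a constant $\mu_*$. The proof of \eqref{almost}, carried out in $\Omega$, shows that
\[
\int_\Omega\big(|\nabla\varphi|^2-F'(v)\varphi^2\big)\ge-\frac Ck\int_\Omega\varphi^2\qquad\text{for all }\varphi\in C^1(\overline\Omega).
\]
Hence $\lambda(F,v)\ge-C/T^2$. Letting $T\to+\infty$, we see that the supremum is zero. \qed

\begin{thebibliography}{99}

\bibitem{AFK} {\sc N. D. Alikakos, G. Fusco and M. Kowalczyk},
{\em Finite dimensional dynamics and interfaces intersecting the boundary: equilibria and quasi-invariant manifold}.
Indiana Univ. Math. J. 45, 1119--1155 (1996).

\bibitem{AC} {\sc B. Andrews and J. Clutterbuck},
{\em Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}.
Anal. PDE 6, 1013--1024 (2013).

\bibitem{BCN} {\sc H. Berestycki, L. Caffarelli and L. Nirenberg},
{\em Further qualitative properties for elliptic equations in unbounded domains}.
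Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25, 69--94 (1997).

\bibitem{Ca} {\sc X. Cabr\'e},
{\em Regularity of minimizers of semilinear elliptic problems up to dimension 4}.
Comm. Pure Appl. Math. 63, 1362--1380 (2010).

\bibitem{CCK} {\sc X. Cabr\'e, N. C\`onsul and M. Kurzke},
{\em Minimizers for boundary reactions: renormalized energy, location of singularities, and applications}.
arXiv:2603.06435.

\bibitem{CM} {\sc X. Cabr\'e and P. Miraglio},
{\em Universal Hardy--Sobolev inequalities on hypersurfaces of Euclidean space}.
Commun. Contemp. Math. 24 (2022).

\bibitem{CP} {\sc J. Carr and R. L. Pego},
{\em Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$}.
Comm. Pure Appl. Math. 42, 523--576 (1989).

\bibitem{CH} {\sc R. G. Casten and C. J. Holland},
{\em Instability results for reaction diffusion equations with Neumann boundary conditions}.
J. Differential Equations 27, 266--273 (1978).

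\bibitem{CCR} {\sc G. Ciraolo, R. Corso and A. Roncoroni},
{\em Classification and non-existence results for weak solutions to quasilinear elliptic equations with Neumann or Robin boundary conditions}.
arXiv:2003.11759.

\bibitem{DPV} {\sc S. Dipierro, A. Pinamonti and E. Valdinoci},
{\em Rigidity results for elliptic boundary value problems: stable solutions for quasilinear equations with Neumann or Robin boundary conditions}.
Int. Math. Res. Not. IMRN, no. 5, 1366--1384 (2020).

\bibitem{DSV} {\sc S. Dipierro, N. Soave and E. Valdinoci},
{\em On stable solutions of boundary reaction-diffusion equations and applications to nonlocal problems with Neumann data}.
Indiana Univ. Math. J. 67, 429--469 (2018); arXiv:1509.04001.

\bibitem{FMV} {\sc A. Farina, L. Mari and E. Valdinoci},
{\em Splitting theorems, symmetry results and overdetermined problems for Riemannian manifolds}.
Comm. Partial Differential Equations 38, 1818--1862 (2013).

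\bibitem{GT} {\sc D. Gilbarg and N. S. Trudinger},
{\em Elliptic partial differential equations of second order}.
Classics in Mathematics. Berlin: Springer (2001).

\bibitem{IL} {\sc H. Ishii and P.-L. Lions},
{\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}.
J. Differential Equations 83, 26--78 (1990).

\bibitem{LW} {\sc P. Li and J. Wang},
{\em Complete manifolds with positive spectrum}.
J. Differential Geom. 58, 501--534 (2001).

\bibitem{Ma} {\sc H. Matano},
{\em Asymptotic behavior and stability of solutions of semilinear diffusion equations}.
Publ. Res. Inst. Math. Sci. 15, 401--454 (1979).

\bibitem{N1} {\sc S. Nordmann},
{\em Symmetry properties of stable solutions of semilinear elliptic equations in unbounded domains}.
arXiv:1810.08504.

\bibitem{N2} {\sc S. Nordmann},
{\em Non-existence of patterns and gradient estimates}.
arXiv:2004.05006.

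\bibitem{SZ} {\sc P. Sternberg and K. Zumbrun},
{\em A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces}.
J. Reine Angew. Math. 503, 63--85 (1998).

\bibitem{Vi} {\sc S. Villegas},
{\em A simple proof of the optimal power in Liouville theorems}.
arXiv:2003.04400.

\end{thebibliography}
\end{document}
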